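\documentclass[reqno,a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\usepackage[top=2.4cm,bottom=2.2cm,left=2.6cm,right=2cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{de}[thm]{Definition}

\newcommand{\ho}{\mathfrak{h}}
\newcommand{\go}{\mathfrak{g}}
\newcommand{\Go}{\mathfrak{G}}
\newcommand{\Co}{\mathfrak{C}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vs}{\mathbf{s}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\vF}{\mathbf{F}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{\bf A short proof of the structure theorem for $\mu$-bounded graphs
with smallest eigenvalue at least $-3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

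\vspace{-40pt}
\begin{abstract}
In 2025, Koolen, Ge, Lv and Yang determined the structure of $\mu$-bounded graphs
with smallest eigenvalue at least $-3$ in which each clique is smaller, by an
explicit margin, than the degrees of its vertices. We give a short self-contained
proof of their theorem with the same constants. The large cliques yield nearly
orthonormal vectors, and three applications of the Cauchy--Schwarz inequality then
determine the special matrix of the associated Hoffman graph. No list of forbidden
Hoffman graphs and no computer calculation is needed.
\end{abstract}
\textbf{MSC2020}: 05C50, 05C75

\section{Introduction}

Throughout, $G$ is a finite simple graph with adjacency matrix $A$, and
$\lambda_{\min}(G)$ is the smallest eigenvalue of $A$. A vertex $x$ has
neighborhood $N(x)$ and degree $d(x)$. Cliques are regarded as sets of vertices.
We say that $G$ is \emph{$\mu$-bounded with parameter $c$} if
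$|N(x)\cap N(y)|\leq c$ whenever $x$ and $y$ are distinct and non-adjacent.

In 1976, Cameron et al.\ \cite{CGSS} described the graphs with smallest eigenvalue
at least $-2$ by viewing $A+2I$ as a Gram matrix. In 1977, Hoffman \cite{Hoffman}
approached graphs of large minimum degree through their large cliques, and Woo and
Neumaier \cite{WN} later developed his method into the theory of Hoffman graphs.
With this theory, Koolen, Yang and Yang \cite{KYY} obtained a structure theorem
for smallest eigenvalue at least $-3$, whose constants come from Ramsey's theorem.

In 2025, Koolen, Ge, Lv and Yang \cite{KGLY} proved the following explicit version
for $\mu$-bounded graphs. It is the main result of their paper, where it is applied
to distance-regular graphs with classical parameters. In the statement, $\ho^{(3)}$
consists of one slim vertex with three fat neighbors, and $\ho_{(2)}$ consists of
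two adjacent slim vertices and two fat vertices adjacent to both. The remaining
terms are defined in Sections \ref{sec:def} and \ref{sec:asso}.

\begin{thm}[{\cite[Theorem 1.6]{KGLY}}]\label{main}
For a positive integer $c$, put
\[
\tilde c:=\min\{c,6\},\quad q:=\max\{c+5,\,50\tilde c+16\},\quad
K:=\max\{36c+400\tilde c+83,\,44c-5\}.
\]
Suppose that
\begin{enumerate}[\rm(i)]
\item the graph $G$ is $\mu$-bounded with parameter $c$,
\item $|C|\leq d(x)-K$ for every clique $C$ of $G$ and every $x\in C$,
\item $\lambda_{\min}(G)\geq-3$.
\end{enumerate}
Then $\go(G,q)$ is a $2$-fat $\{\ho^{(3)},\ho_{(2)}\}$-line Hoffman graph.
\end{thm}

The proof in \cite{KGLY} has two parts. A short count of Bose--Laskar type shows
that $\go(G,q)$ is $2$-fat. The rest of the work goes into its structure. A case
check reduces the forbidden matrices of \cite{KYY} to nine Hoffman graphs. A
computer verifies that each of these gives an eigenvalue below $-3$ when its fat
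vertices are replaced by cliques of suitable order. An inductive embedding argument
then excludes all nine from $\go(G,q)$. Finally, the classification in
\cite[Theorem 3.7]{KYY} is invoked, and the superfluous summands that it allows are
eliminated.

In this paper we keep the count and replace the whole second part by a direct
argument. We write $A+3I$ as a Gram matrix and attach to each large clique a scaled
sum of its vectors. Subtracting these sums from vertex vectors produces very short
vectors. Their inner products with the vertex vectors are small and are close to
certain integers, so those integers vanish. This gives exact identities for the
rows of the special matrix (Lemma \ref{rows}), from which the decomposition can be
read off. Only elementary linear algebra is used without proof.

Several ingredients come from earlier work. The clique vectors are an approximate
form of the representations of Hoffman graphs in \cite{WN}. A normalized clique sum
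already occurs in the proof of Hoffman's limit theorem by Jang et al.\
\cite[Lemma 2.13]{JKMT}, and subtracting the clique vectors imitates their reduced
representation. The inequality behind Lemma \ref{outside} is due to Greaves, Koolen
and Park \cite{GKP}. The last step of Proposition \ref{structure}, which adds a fat
vertex to each class of an equivalence relation, follows \cite{KYY}. What is new
here is that the approximate representation can be used in $G$ itself and then
rounded, so that no forbidden subgraphs have to be listed or located.

Section \ref{sec:def} collects the definitions. In Section \ref{sec:asso} we find
the structure of $\go(G,q)$ when it is $2$-fat. Section \ref{sec:main} contains the
Bose--Laskar count and completes the proof of Theorem \ref{main}.

\section{Definitions and preliminaries}\label{sec:def}

\subsection{Hoffman graphs and their decompositions}

Our terminology agrees with \cite{KGLY,KYY}.

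\begin{de}
A \emph{Hoffman graph} $\ho$ is a graph whose vertices are labeled \emph{slim} or
\emph{fat}, so that the fat vertices are pairwise non-adjacent and each has a slim
neighbor. The slim vertices induce its \emph{slim graph}. It is \emph{$2$-fat} if
each slim vertex has two or more fat neighbors.
\end{de}

Induced Hoffman subgraphs and isomorphisms are required to respect the labels. The
\emph{special matrix} of $\ho$ is $S(\ho):=A_{\rm slim}-D^TD$, where $A_{\rm slim}$
is the adjacency matrix of the slim graph and $D$ is the fat-by-slim adjacency
matrix. Thus $(D^TD)_{xy}$ counts the fat vertices adjacent to both $x$ and $y$.
A set $W$ of slim vertices \emph{generates} the Hoffman subgraph induced on $W$ and
all fat neighbors of its members.

\begin{de}
If $S(\ho)$ is block diagonal with respect to a partition $W_1,\dots,W_r$ of the
slim vertices, then the subgraphs generated by $W_1,\dots,W_r$ are the
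\emph{summands} of a \emph{decomposition} of $\ho$.
\end{de}

\begin{de}\label{line}
Let $\Go$ be a family of Hoffman graphs. We call $\go$ a \emph{$\Go$-line Hoffman
graph} if it is an induced Hoffman subgraph of some $\ho$ with the same slim graph,
where $\ho$ has a decomposition whose summands are isomorphic to induced Hoffman
subgraphs of members of $\Go$.
\end{de}

\subsection{Gram vectors}

If $\lambda_{\min}(G)\geq-3$, then $A+3I$ is positive semidefinite. We can then
assign to the vertices $x,y,\dots$ real vectors $\vx,\vy,\dots$ with
\[
(\vx,\vy)=(A+3I)_{xy}.
\]
For a clique $X$, put $\vs_X:=\sum_{x\in X}\vx$. Then
\begin{equation}\label{sum}
(\vs_X,\vz)=
\begin{cases}
|X|+2&\text{if }z\in X,\\
|N(z)\cap X|&\text{if }z\notin X,
\end{cases}
\qquad\text{and}\qquad \|\vs_X\|^2=|X|(|X|+2).
\end{equation}

\section{Associated Hoffman graphs and clique vectors}\label{sec:asso}

In this section, $c$, $\tilde c$ and $q$ are as in Theorem \ref{main}, and $G$
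satisfies conditions (i) and (iii) of that theorem.

\begin{de}
A \emph{large clique} is a maximal clique of $G$ with at least $q$ vertices. The
\emph{associated Hoffman graph} $\go(G,q)$ has slim graph $G$ and, for each large
clique $C$, one fat vertex with neighborhood $C$.
\end{de}

We first bound the number of edges from a vertex to a large clique.

\begin{lem}\label{outside}
A vertex $z$ outside a large clique $C$ has at most $\tilde c$ neighbors in $C$.
\end{lem}

\begin{proof}
Put $X:=C\cap N(z)$, $Y:=C\setminus X$, $a:=|X|$ and $b:=|Y|$. As $C$ is maximal,
there is a vertex $y\in Y$, and $X\subseteq N(y)\cap N(z)$. Hence $a\leq c$ and
$b\geq q-c\geq5$. By \eqref{sum}, the Gram determinant of $\vz,\vs_X,\vs_Y$ is
\[
\det\begin{pmatrix}3&a&0\\ a&a(a+2)&ab\\ 0&ab&b(b+2)\end{pmatrix}
=ab\,\bigl(36-(a-6)(b-4)\bigr).
\]
If $a\geq7$, then $(a-6)(b-4)\geq(a-6)+(b-4)-1\geq q-11>36$, and the determinant is
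negative. This is impossible, so $a\leq\min\{c,6\}$.
\end{proof}

Put $\eps:=1/53$, and for each large clique $C$ define
\[
\vf_C:=\frac{\vs_C}{|C|+2}.
\]

\begin{lem}\label{vectors}
Let $C$ and $C'$ be distinct large cliques and $z$ a vertex. Then
\begin{enumerate}[\rm(i)]
\item $(\vf_C,\vz)=1$ if $z\in C$, and $0\leq(\vf_C,\vz)\leq\eps$ otherwise,
\item $\|\vf_C\|^2\leq1$ and $0\leq(\vf_C,\vf_{C'})\leq2\eps$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\tilde c\leq6$, we have $q+2\geq50\tilde c+18\geq53\tilde c$, that is,
$\tilde c/(q+2)\leq\eps$. So (i) and $\|\vf_C\|^2\leq1$ follow from \eqref{sum} and
Lemma \ref{outside}. A vertex of $C'\setminus C$ is adjacent to all of $C\cap C'$,
so Lemma \ref{outside} also gives $|C\cap C'|\leq\tilde c$. Summing (i) over
$z\in C'$, we obtain
\[
0\leq(\vf_C,\vf_{C'})\leq\frac{\tilde c+\eps|C'|}{|C'|+2}\leq2\eps.\qedhere
\]
\end{proof}

Let $\Co(x)$ be the set of large cliques containing $x$, and let
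$M:=S(\go(G,q))+3I$. This is a symmetric integer matrix with entries
\[
M_{xy}=(\vx,\vy)-|\Co(x)\cap\Co(y)|.
\]
In particular, $M_{xx}=3-|\Co(x)|$. For $x\neq y$, the entry $M_{xy}$ is
$1-|\Co(x)\cap\Co(y)|$ if $x$ and $y$ are adjacent, and is $0$ otherwise. The next
lemma is the key step.

\begin{lem}\label{rows}
If $\go(G,q)$ is $2$-fat, then the following hold.
\begin{enumerate}[\rm(i)]
\item If $|\Co(x)|\geq3$, then $|\Co(x)|=3$ and row $x$ of $M$ is zero.
\item If $M_{xy}=1$, then rows $x$ and $y$ of $M$ are equal.
\item Two distinct large cliques share at most two vertices.
\end{enumerate}
\end{lem}

\begin{proof}
All estimates below come from Lemma \ref{vectors} and the Cauchy--Schwarz
inequality.

(i) Take distinct $C_1,C_2,C_3\in\Co(x)$ and put
$\vu:=\vx-\vf_{C_1}-\vf_{C_2}-\vf_{C_3}$. Then
\[
\|\vu\|^2\leq3-2\cdot3+(3+6\cdot2\eps)=12\eps .
\]
For any vertex $z$, the integer $m_z:=(\vx,\vz)-|\{i\mid z\in C_i\}|$ differs from
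$(\vu,\vz)$ by at most $3\eps$. As $\|\vz\|^2=3$,
\[
|m_z|\leq\sqrt{36\eps}+3\eps<\tfrac67+\tfrac3{53}<1 .
\]
Hence $m_z=0$ for all $z$. These equations determine the set $C_3$ from $x$, $C_1$
and $C_2$, so $\Co(x)$ has no fourth member. Therefore $M_{xz}=m_z=0$ for all $z$.

(ii) We may assume that $x\neq y$. Then $x$ and $y$ are adjacent, and no large
clique contains both. Their rows are non-zero, so $|\Co(x)|=|\Co(y)|=2$ by (i). Put
\[
\vF_x:=\sum_{C\in\Co(x)}\vf_C,\qquad \vF_y:=\sum_{C\in\Co(y)}\vf_C,\qquad
\vu:=(\vx-\vF_x)-(\vy-\vF_y).
\]
We have $\|\vx-\vy\|^2=4$ and $(\vx-\vy,\vF_x-\vF_y)\geq4-4\eps$. Since
$(\vF_x,\vF_y)\geq0$, we also have
$\|\vF_x-\vF_y\|^2\leq\|\vF_x\|^2+\|\vF_y\|^2\leq4+8\eps$. Thus
\[
\|\vu\|^2\leq4-2(4-4\eps)+(4+8\eps)=16\eps .
\]
For any vertex $z$, the number $(\vx-\vF_x,\vz)$ lies in $[M_{xz}-2\eps,\,M_{xz}]$,
and the same holds with $y$ in place of $x$. So the integer $M_{xz}-M_{yz}$ differs
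from $(\vu,\vz)$ by at most $2\eps$. As $48\cdot53<51^2$,
\[
|M_{xz}-M_{yz}|\leq\sqrt{48\eps}+2\eps<\tfrac{51}{53}+\tfrac2{53}=1 .
\]
Hence $M_{xz}=M_{yz}$.

(iii) If distinct large cliques $C$ and $C'$ both contained a set $X$ of three
vertices, then
\[
36=(\vs_X,\vf_C+\vf_{C'})^2\leq\|\vs_X\|^2\,\|\vf_C+\vf_{C'}\|^2
\leq15(2+4\eps)<32,
\]
a contradiction.
\end{proof}

We can now write down the decomposition.

\begin{pro}\label{structure}
If $\go(G,q)$ is $2$-fat, then it is a $\{\ho^{(3)},\ho_{(2)}\}$-line Hoffman
graph.
\end{pro}

\begin{proof}
Here (i)--(iii) refer to Lemma \ref{rows}. Call distinct vertices $x,y$
\emph{twins} if $M_{xy}<0$, that is, if two distinct large cliques $C,C'$ contain
both of them. In that case $\Co(x)=\Co(y)=\{C,C'\}$ by (i), and $C\cap C'=\{x,y\}$
by (iii). So a vertex has at most one twin. Moreover, if $M_{xz}=1$ for some
$z\notin\{x,y\}$, then $M_{zy}=M_{xy}<0$ by (ii), and $z$ would be a second twin of
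$y$. Hence row $x$, and likewise row $y$, vanishes outside $\{x,y\}$.

Let $U$ be the set of vertices that lie in exactly two large cliques and have no
twin. By (i) and the previous paragraph, the rows of vertices outside $U$ vanish on
$U$. On $U\times U$, the matrix $M$ has entries $0$ and $1$, with ones on the
diagonal. By (ii), the condition $M_{xy}=1$ therefore defines an equivalence
relation on $U$. Thus $M$ is block diagonal. It has a block $(0)$ for each vertex
in three large cliques, a $2\times2$ block for each pair of twins, and an all-ones
block for each class in $U$.

Form $\ho$ from $\go(G,q)$ by adding, for each class in $U$, a new fat vertex whose
neighborhood is that class. Then $S(\ho)+3I$ is obtained from $M$ by replacing the
all-ones blocks with zero blocks. So the partition of $V(G)$ into the pairs of
twins and the remaining single vertices gives a decomposition of $\ho$. Each pair
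of twins generates $\ho_{(2)}$. Each remaining vertex has exactly three fat
neighbors in $\ho$, and so generates $\ho^{(3)}$. Hence $\ho$ is as required in
Definition \ref{line}.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

It remains to find two large cliques through each vertex. The method goes back to
Bose and Laskar \cite{BL}. The count below is that of
\cite[Lemma 4.1 and Corollary 4.2]{KGLY}, and we give it in full.

\begin{lem}\label{fat}
Under the hypotheses of Theorem \ref{main}, every vertex $x$ lies in at least two
large cliques.
\end{lem}

\begin{proof}
Observe that $K=36c+8q-45$, and that $d(x)>K$ by condition (ii). Choose an
independent set $T=\{v_1,\dots,v_s\}\subseteq N(x)$ of maximum size. The star
induced on $T\cup\{x\}$ has eigenvalue $-\sqrt s$, so $s\leq9$ by interlacing.

Let $W$ consist of the vertices of $N(x)$ with two or more neighbors in $T$. Two
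vertices of $T$ have at most $c-1$ common neighbors other than $x$, so
$|W|\leq\binom92(c-1)=36(c-1)$. Let $P_i$ consist of $v_i$ and the vertices of
$N(x)$ whose only neighbor in $T$ is $v_i$. By the choice of $T$, the set $N(x)$ is
the disjoint union of $W,P_1,\dots,P_s$. Each $P_i$ is a clique, since otherwise we
could enlarge $T$ by exchanging $v_i$ for two non-adjacent vertices of $P_i$.

Number these cliques so that $|P_1|\geq\dots\geq|P_s|$. Condition (ii), applied to
$P_1\cup\{x\}$, gives $d(x)-|P_1|\geq K+1$. Therefore
\[
\sum_{i=2}^s|P_i|=d(x)-|P_1|-|W|\geq K+1-36(c-1)=8(q-1).
\]
The sum has at most eight terms, so $s\geq2$ and $|P_1|\geq|P_2|\geq q-1$. Thus
$P_1\cup\{x\}$ and $P_2\cup\{x\}$ extend to large cliques. These are distinct,
because $v_1$ and $v_2$ are non-adjacent.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
By Lemma \ref{fat}, $\go(G,q)$ is $2$-fat. By Proposition \ref{structure}, it is
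then a $\{\ho^{(3)},\ho_{(2)}\}$-line Hoffman graph.
\end{proof}

\end{document}
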